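# WEAK CHIRALITY BEYOND THE PAIR TORQUE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chiral strength $K_2q_0$ of a cholesteric is commonly identified with the mean torque between pairs of molecules. I show that this is exact only at second virial order, and derive the missing term to all orders in the density. For soft central forces I obtain both $K_2q_0$ and the pair torque in closed form. In powers of the molecular size, the pair torque is of fifth order, while $K_2q_0$ is of seventh order at every order in the density. The familiar biaxial correlation between mesogens enters only at ninth order. For small, soft, rodlike molecules the pair torque predicts the wrong handedness. The need for some azimuthal correlation survives, and becomes an inequality that requires no expansion.

## INTRODUCTION

DNA is a strongly chiral molecule, yet its cholesteric pitch spans hundreds of molecular spacings and its hexatic phase shows no twist [1]. Kamien [2] proposed a microscopic explanation. He identified $K_2q_0$, the coefficient of $\hat{\bf n}\cdot\nabla\times\hat{\bf n}$ in the free energy, with the torque between aligned molecules, and expanded this torque for central forces between atoms. The result was proportional to a molecular pseudoscalar $\psi$ times the biaxial correlation function $g_B$ of two mesogens.

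Harris, Kamien and Lubensky [3] presented the torque formula as a general identity, and torque averages have since been used to extract pitches and twisting powers from simulations [4,5]. A second line of work starts from Straley's density functional [6]. It leads to an exact expression involving the direct correlation function [7], which in practice is evaluated in a second virial approximation, often rescaled [7,8]. The two routes have been taken to give the same number.

In the first section I show that they do not, and find their difference. In the second I calculate both quantities for a dense fluid of soft molecules of any shape. In the last I determine which correlations control the pitch.

The discrepancy has a counterpart in magnets. There the Dzyaloshinskii–Moriya coefficient equals the equilibrium spin current only at first order in the spin-orbit coupling, and the full result involves a Berry phase [9]. I borrow that point of view, though the calculation here is classical.

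## THE PAIR TORQUE AND THE LOOP TERM

Let molecule $i$ have center ${\bf x}_i$ and orientation $\Omega_i$. Its $N$ atoms lie at ${\bf x}_i+\Omega_i{\bf r}_\alpha$, with $\sum_\alpha{\bf r}_\alpha=0$, and interact through a smooth, short-ranged central potential $V$:

$$U_{ij}=\sum_{\alpha,\alpha'}V({\bf x}_i+\Omega_i{\bf r}_\alpha-{\bf x}_j-\Omega_j{\bf r}_{\alpha'}).\tag{1}$$

I set $k_B=1$. The untwisted fluid has density $\rho$ and an orientational distribution $p(\Omega)$ with nematic ($D_\infty$) symmetry about $\hat{\bf n}$. The alignment may be spontaneous or held by a field.

Now twist the alignment, along with any field or wall that fixes it, by the rotation $R(qz)$ through an angle $qz$ about $\hat z$. In terms of the free energy density $\cal F$, define

$$h=-\left.{\partial{\cal F}\over\partial q}\right|_{q=0}.\tag{2}$$

For $\hat z\perp\hat{\bf n}$ the Frank energy is ${1\over2}K_2q^2-K_2q_0q$, so $h=K_2q_0$. For $\hat z\parallel\hat{\bf n}$ a uniaxial phase has $h=0$.

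Let $L_i$ generate rotations of $\Omega_i$ about $\hat z$, so that $\tau_{ij}=-L_iU_{ij}$ is the torque on $i$ due to $j$. The pair torque of Refs. [2–4] is

$$t={1\over2{\cal V}}\Big\langle\sum_{i<j}(z_i-z_j)(\tau_{ij}-\tau_{ji})\Big\rangle,\tag{3}$$

where $\cal V$ is the volume. The torque formula is the assertion $h=t$.

To test it, confine the fluid to $0<z<H$ and substitute $\Omega_i\to R(qz_i)\Omega_i$ in the partition function. This moves all of the $q$ dependence into the pair energies. Differentiating gives, exactly,

$$h={1\over\cal V}\Big\langle\sum_{i\ne j}z_i\tau_{ij}\Big\rangle=t+{1\over H}\int_0^H dz\,z\,s(z).\tag{4}$$

Here $s(z)$ is the mean density of $\tau_{ij}+\tau_{ji}$, with each pair placed at its midpoint $\bar z_{ij}=(z_i+z_j)/2$. By angular momentum balance, $s$ is the antisymmetric part of the molecular stress. It vanishes in the bulk, since $D_\infty$ admits no axial vector.

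However, $s$ need not vanish near a wall, and its lever arm there is of order $H$. For two walls exchanged by a rotation through $\pi$ we have $s(H-z)=-s(z)$. As $H\to\infty$,

$$h=t+\ell,\qquad \ell=-\int_0^\infty dz\,s(z),\tag{5}$$

where the integral covers one boundary layer. Since $h$ and $t$ are bulk quantities, $\ell$ cannot depend on the wall.

Let us find $\ell$ in bulk terms. With $f_{ij}=e^{-U_{ij}/T}-1$, the excess free energy is the Mayer series [10]

$${\cal F}_{\rm ex}=-T\sum_{n\ge2}{\rho^n\over n!}\sum_\Gamma\Big\langle\!\!\Big\langle\prod_{ij\in\Gamma}f_{ij}\Big\rangle\!\!\Big\rangle .\tag{6}$$

The inner sum is over irreducible graphs on $n$ labeled points. The double bracket integrates over relative positions and averages each orientation with $p$.

Because the free energy is stationary in the one-body density, $h$ may be computed from the rigidly twisted distribution $p(R(-qz)\Omega)$. The ideal and field terms are then unchanged. This state is invariant under screw motions, so any one point attached to a cluster may be held fixed. I take the centroid, whose height is $z_\Gamma$.

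Write $W_{ij}^\Gamma$ for the product in (6) with $f_{ij}$ replaced by $1+f_{ij}$. Varying (6) with respect to the pair potential shows that, for any pair observable $O$,

$${1\over\cal V}\Big\langle\sum_{i<j}O_{ij}\Big\rangle=\sum_n{\rho^n\over n!}\sum_\Gamma\sum_{ij\in\Gamma}\langle\!\langle O_{ij}W_{ij}^\Gamma\rangle\!\rangle .$$

The twist acts on a graph as $q\sum_i(z_i-z_\Gamma)L_i$, and $TL_if_{ij}=(1+f_{ij})\tau_{ij}$. Thus $h$ is the same sum with $O_{ij}$ replaced by $(z_i-z_\Gamma)\tau_{ij}+(z_j-z_\Gamma)\tau_{ji}$. Subtracting (3) leaves

$$\boxed{\ \ell=\sum_{n\ge3}{\rho^n\over n!}\sum_\Gamma\sum_{ij\in\Gamma}\big\langle\!\big\langle(\bar z_{ij}-z_\Gamma)(\tau_{ij}+\tau_{ji})W_{ij}^\Gamma\big\rangle\!\big\rangle .\ }\tag{7}$$

The $n=2$ term is absent because a pair's midpoint is its centroid. The torque formula is therefore correct at second virial order. Every graph in (7) contains a closed loop, so I call $\ell$ the loop term.

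Since $n(\bar z_{ij}-z_\Gamma)=\sum_{k\neq i,j}(\bar z_{ij}-z_k)$, the series can be resummed using the pair distribution $g(1,2)$. At fixed $p$,

$$\rho{\partial\ell\over\partial\rho}={1\over2\cal V}\int d1\,d2\,d3\;\rho(1)\rho(2)\rho(3)\,(\bar z_{12}-z_3)(\tau_{12}+\tau_{21})\,{\delta g(1,2)\over\delta\rho(3)},\tag{8}$$

where $\rho(i)=\rho\,p(\Omega_i)$. The missing term is a three-body correlation.

A simple example shows its meaning. Dissolve aligned chiral molecules, at low density $\rho_c$, in a liquid of spheres of any density. The free energy of a solute does not depend on its orientation, so $h=0$ at order $\rho_c$.

Let a solute at the origin exert the potential $u({\bf x})$ on the spheres, whose density is $\rho_s({\bf x})$. The spheres feel no torque, and (3) becomes

$$t=-{\rho_c\over2}\Big\langle\int d^3x\,\rho_s\,z\,(\hat z\times{\bf x})\cdot\nabla u\Big\rangle={\rho_c\over2}\Big\langle{d\mu\over d\kappa}\Big\rangle_{\kappa=0}.\tag{9}$$

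Here $\mu(\kappa)$ is the solvation free energy of the distorted potential $u(R(-\kappa z){\bf x})$. In this system the pair torque measures the work needed to *wring the solute*, which is unrelated to any twisting of the director.

For a large, smooth, hard solute, $\mu\simeq P\times\hbox{volume}+\sigma\times\hbox{area}$, with $P$ the pressure and $\sigma$ the surface tension. Wringing preserves the volume, and the first variation of the area gives

$$t\simeq-{\rho_c\sigma\over2}\Big\langle\oint dA\;\nu_z\,({\bf x}\times\hat\nu)_z\Big\rangle,\tag{10}$$

where $\hat\nu$ is the surface normal. The integral is a component of the traceless helicity tensor of Ferrarini, Moro and Nordio [11]. In their theory of twisting power it multiplies the anchoring energy. In (10) it multiplies the ordinary surface tension, and the loop term cancels it completely.

## THE CHIRAL STRENGTH OF A DENSE FLUID

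Both $h$ and $t$ can be calculated when the potential is weak and the density high. Let $V\to\epsilon V$ and $\rho\to\rho/\epsilon$. A graph with $n$ molecules and $n'$ factors of $U$ is of order $\epsilon^{n'-n}$. The single bond gives the constant ${1\over2}\rho^2N^2\hat V(0)$, where $\hat V$ is the Fourier transform of $V$. The rings, with $n'=n$, therefore determine $h$ as $\epsilon\to0$.

Define the molecular form factor and two of its averages over $p$:

$$G({\bf k})=\sum_\alpha e^{i{\bf k}\cdot\Omega{\bf r}_\alpha},\qquad S=\langle|G|^2\rangle,\qquad{\bf A}={\rm Im}\,\langle G^*\nabla_kG\rangle .\tag{11}$$

The intensity $S$ is the same for a molecule and its enantiomer. The chirality resides in $\bf A$, which changes sign between them. With $w=\rho\hat V(k)/T$, $y=wS$ and $\int_k=\int d^3k/(2\pi)^3$, the rings sum to

$${\cal F}_{\rm ring}={T\over2}\int_k\big[\ln(1+y)-y\big].\tag{12}$$

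The sums in this section converge for $|y|<1$. For $\hat V\ge0$ they are continued to all densities, as usual in the random phase approximation [10]. None of the conclusions about signs or orders of smallness needs this continuation.

Each molecule enters a ring through two of its atoms. Let ${\bf m}=\Omega({\bf r}_\alpha+{\bf r}_{\alpha'})/2$ be their midpoint relative to the molecular center. If the midpoint is at height $Z$, the center is at $Z-m_z$. In the twisted state, the transform of the two-atom density with respect to the atomic separation is thus $\rho S_q$, with

$$S_q(Z,{\bf k})=\Big\langle\sum_{\alpha\alpha'}e^{i{\bf k}\cdot R(q(Z-m_z))\Omega({\bf r}_\alpha-{\bf r}_{\alpha'})}\Big\rangle=S(R(-qZ){\bf k})+q\,\partial_\varphi A_z+O(q^2).\tag{13}$$

Here $\partial_\varphi=(\hat z\times{\bf k})\cdot\nabla_k$, and I used ${\bf A}=\langle\sum_{\alpha\alpha'}{\bf m}\,e^{i{\bf k}\cdot\Omega({\bf r}_\alpha-{\bf r}_{\alpha'})}\rangle$.

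The first term of (13) contributes nothing linear in $q$. To see this, view a ring as a closed polygon in real space and invert it through its centroid. The potential and the two-atom density are even in the separation, while every $Z$ changes sign. The inversion therefore just reverses $q$.

The second term shifts $S$ in (12). After one integration by parts,

$$h=-{T\over2}\int_k{w^2\over(1+y)^2}\,A_z\,\partial_\varphi S={T\over2}\int_k\Psi(y)\,\partial_\varphi a_z,\tag{14}$$

where

$${\bf a}={{\bf A}\over S},\qquad\Psi(y)=\ln(1+y)-{y\over1+y}.$$

Now add (14) over three orthogonal twist axes. The axis along $\hat{\bf n}$ contributes zero and the other two each contribute $K_2q_0$. The derivatives of $\bf a$ combine into a curl:

$$\boxed{\ K_2q_0={T\over4}\int_k\Psi(y)\;{\bf k}\cdot{\bf b},\qquad{\bf b}=\nabla_k\times{\bf a}.\ }\tag{15}$$

No unknown correlation function remains. By (12), $\Psi/2$ is the entropy lost to correlations in the mode $\bf k$. The field $\bf b$ plays the role of a Berry curvature for the form factor.

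Next consider the pair torque. In the same limit the chain graphs give

$$g(1,2)-1=-{1\over T}\int_k{\hat V\over1+y}\,e^{i{\bf k}\cdot({\bf x}_1-{\bf x}_2)}G_1G_2^* .$$

The transform of $\tau_{12}$ is $\hat V(\partial_\varphi G_1)G_2^*$, and multiplication by $z_1-z_2$ becomes $i\partial_z$, where $\partial_z\equiv\partial/\partial k_z$. The uncorrelated part of $g$ drops out, because $\int d^3x_1(z_1-z_2)U_{12}$ depends only on the heights of the atoms, which $L_1$ does not change. Parseval's theorem then gives

$$t={T\over2}\int_k{w\over1+y}\,{\rm Im}\Big\langle G_1^*G_2\,\partial_z\big[w\,(\partial_\varphi G_1)\,G_2^*\big]\Big\rangle .\tag{16}$$

The two orientations are averaged independently. With $A_\varphi=(\hat z\times{\bf k})\cdot{\bf A}$, and likewise for $a_\varphi$, the definitions (11) imply

$$\langle G^*\partial_jG\rangle=\tfrac12\partial_jS+iA_j\quad(j=z,\varphi),\qquad{\rm Im}\langle G^*\partial_z\partial_\varphi G\rangle=\tfrac12(\partial_zA_\varphi+\partial_\varphi A_z).$$

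Substituting these in (16),

$$t={T\over4}\int_k{\partial_z(y^2a_\varphi)+y^2\,\partial_\varphi a_z\over1+y}.\tag{17}$$

Introduce

$$\Phi(y)=\int_0^y{v^2\,dv\over(1+v)^2}=y-2\ln(1+y)+{y\over1+y}.$$

Two integrations by parts turn the first term of the integrand in (17) into $-\Phi\,\partial_za_\varphi$. In the second we use $y^2/(1+y)=\Phi+2\Psi$. Comparing with (14),

$$\boxed{\ t-h={T\over4}\int_k\Phi(y)\,(\partial_\varphi a_z-\partial_za_\varphi)={T\over4}\int_k\Phi(y)\,({\bf k}-k_z\hat z)\cdot{\bf b}.\ }\tag{18}$$

At small $y$, $\Psi\simeq y^2/2$ and $\Phi\simeq y^3/3$. The two calculations thus agree at second virial order, as (7) requires. At large $y$, $\Psi\simeq\ln y$ while $\Phi\simeq y$. Each mode's contribution to the pair torque grows linearly with density, but its contribution to $K_2q_0$ grows only logarithmically.

The result is simplest when the long axes lie along $\pm\hat{\bf n}$. Take polar angles $(\vartheta,\phi)$ for $\bf k$ about $\hat{\bf n}$ and write $G=\sum_mG_me^{im\phi}$. Since $\bf A$ is even in $\bf k$ and has $D_\infty$ symmetry, it is purely azimuthal. Hence ${\bf a}=\bar m\,\nabla_k\phi$, and (15) reads

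$$K_2q_0={T\over16\pi^2}\int_0^\infty k\,dk\int_0^\pi d\vartheta\;\Psi(y)\,{\partial\bar m\over\partial\vartheta},\qquad\bar m={\langle\sum_mm|G_m|^2\rangle\over\langle\sum_m|G_m|^2\rangle}.\tag{19}$$

Here $\bar m$ is the mean Bessel order in the fiber diffraction pattern of the molecule.

A continuous helix has a single Bessel order on each layer line [12]. If its ends taper so that the layer lines do not overlap, $\bar m$ is constant wherever $S\ne0$, and (19) vanishes for every $V$ and $\rho$. Such molecules are chiral and have biaxial correlations, yet they do not twist at leading order in $\epsilon$. This cancellation concerns helices that interpenetrate, and does not apply to the impenetrable helices of Kornyshev and Leikin [13].

## THE CORRELATIONS THAT SET THE PITCH

Let us return to the multipole expansion, scaling ${\bf r}_\alpha\to\lambda{\bf r}_\alpha$ at fixed $V$ and $\rho$. As in Ref. [2], one principal axis $\zeta$ of each molecule lies along $\pm\hat{\bf n}$. In the right-handed principal frame $(\xi,\eta,\zeta)$ define

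$$\psi=\sum_\alpha(\xi_\alpha^2-\eta_\alpha^2)\sum_{\alpha'}\xi_{\alpha'}\eta_{\alpha'}\zeta_{\alpha'},\qquad D=\sum_\alpha\Big[\zeta_\alpha^2-\tfrac12(\xi_\alpha^2+\eta_\alpha^2)\Big].\tag{20}$$

The first is Kamien's chiral parameter, of order $\lambda^5$. The second is the elongation, of order $\lambda^2$, and is positive for a rod.

I no longer assume weak coupling. Take any graph in (6) and expand it in the atomic coordinates of each molecule separately. A molecule expanded to order $d$ supplies the orientational average of a rank-$d$ product of the moments $M_j=\sum_\alpha(\Omega{\bf r}_\alpha)^{\otimes j}$. Three facts restrict its contribution to $h$.

First, the total order is odd. Reversing $\lambda$ together with all of the centers preserves every $f_{ij}$ and reverses every $z_i$.

Second, no molecule can have $d=1$ or $d=3$. We have $M_1=0$, and a symmetric tensor of odd rank has zero average over $D_\infty$.

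Third, at least two molecules must be anisotropic. If only one is, hold its center fixed. The integral over the remaining spheres is then independent of its orientation, and so of $q$.

The lowest order is therefore $5+2=7$. The only surviving tensor of rank five is $\langle M_2\otimes M_3\rangle$. Rotations by $\pi$ about the principal axes fix $M_2$ and project $M_3$ onto its $\xi\eta\zeta$ component. The azimuthal average then selects the biaxial part of $M_2$, so this tensor is proportional to $\psi$. The anisotropic part of $\langle M_2\rangle$ on the second molecule is proportional to $D$. Thus, at every order of the Mayer series,

$$\boxed{\ K_2q_0=C\,\psi D+O(\lambda^9),\ }\tag{21}$$

where $C$ depends on $V$, $N$, $\rho$ and $T$ but not on the molecular shape.

The third restriction does not apply to the pair torque, as (9) shows. The ring formulas give the leading coefficients of both quantities. Write $k_n={\bf k}\cdot\hat{\bf n}$ and $k_\perp=|\hat{\bf n}\times{\bf k}|$, and measure $\phi$ from the $\xi$ axis. The terms of $G$ that determine $\bf A$ at lowest order are

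$$-\tfrac14k_\perp^2\cos2\phi\sum_\alpha(\xi_\alpha^2-\eta_\alpha^2)-\tfrac i2k_nk_\perp^2\sin2\phi\sum_\alpha\xi_\alpha\eta_\alpha\zeta_\alpha .$$

It follows that, to leading order,

$${\bf A}=\tfrac14\psi\,k_nk_\perp^2\;\hat{\bf n}\times{\bf k},\qquad S=N^2-NDk_n^2+\hbox{(isotropic terms)}.$$

Choosing $\hat{\bf n}=\hat x$,

$$A_z\partial_\varphi S=\tfrac12N\psi D\,k_x^2k_y^2(k_y^2+k_z^2),\qquad\partial_za_\varphi=-{\psi\over4N^2}\,k_x^2(k_y^2+3k_z^2).$$

The averages of these over the direction of $\bf k$ are $2N\psi Dk^6/105$ and $-\psi k^4/(15N^2)$. The term $\partial_\varphi a_z$ in (18) integrates to zero at this order. With $y_0=N^2\rho\hat V(k)/T$, (14) and (18) give

$$K_2q_0=-{T\psi D\over105\,N^3}\int_k{y_0^2\,k^6\over(1+y_0)^2}+O(\lambda^9),\qquad t=+{T\psi\over60\,N^2}\int_k\Phi(y_0)\,k^4+O(\lambda^7).\tag{22}$$

Both integrals are positive when $\hat V\ge0$, as for a Gaussian repulsion. For small rodlike molecules at any fixed density in this limit, **the pair torque has the wrong sign, and exceeds the true chiral strength by a factor that diverges as $\lambda^{-2}$.** By (21), the loop term removes the fifth-order pair torque at every order in the density, whatever the strength of $V$.

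The term $\psi g_B$ of Ref. [2] is of higher order than either. A biaxial correlation requires a second moment on each molecule, so $g_B=O(\lambda^4)$ and the product is $O(\lambda^9)$. The leading term (21) involves the biaxiality of only one molecule, whose azimuth is correlated with the positions of its elongated neighbors. That such correlations can produce twist was noted in Ref. [3] and studied in Ref. [14]. Equation (21) shows that they dominate the multipole expansion, and (22) gives their strength at finite density.

The principle that central forces cannot twist a nematic without azimuthal correlations was derived in Ref. [2] from the torque formula. It can be established independently. Let $\bar U_{ij}$ be $U_{ij}$ averaged over rotations of both molecules about their long axes, and let $\bar{\cal F}(q)$ be the corresponding free energy. Take the aligning field to be achiral and to act on the long axes only.

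For central forces, $\bar U$ is the interaction between two stacks of uniform rings. It is mirror symmetric, so $\bar{\cal F}(q)=\bar{\cal F}(-q)$. The mean of $U-\bar U$ vanishes in the $\bar U$ ensemble, and the two Gibbs–Bogoliubov inequalities [10] become

$$\bar{\cal F}(q)-e(q)\le{\cal F}(q)\le\bar{\cal F}(q),\qquad e(q)={1\over\cal V}\Big\langle\sum_{i<j}(\bar U_{ij}-U_{ij})\Big\rangle_q .$$

Hence ${\cal F}(-q)-{\cal F}(q)\le e(q)$ exactly, at any density and in any phase. Inserting the Frank energy at $q=q_0$,

$$2K_2q_0^2\le e(q_0).\tag{23}$$

The right side is the energy gained through azimuthal correlations. It vanishes if the pair distribution is independent of both azimuths.

There is a direct test of these results for simulations. In a uniaxial phase $h=0$ for $\hat z\parallel\hat{\bf n}$, so any pair torque about the director is entirely due to the loop term. For this axis $a_\varphi=\bar m=\psi k_nk_\perp^4/(4N^2)$, and (18) gives a pair torque $-2$ times that in (22). Such a torque is present with no hexatic order at all, so it cannot be read as a measure of the hexatic twist. I have not evaluated $\ell$ for the models of Refs. [4,5], where it may be small. Equation (5) provides a way to measure it.

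Finally, let us estimate the effect for DNA in explicit solvent, using (9). Model the molecule as a cylinder of radius $r_0[1+\delta\cos(\phi-Qz)]$. Wringing it about its own axis sends $Q\to Q+\kappa$ and, to order $\delta^2$, changes its area per unit length by $\pi\delta^2r_0^3Q\,\kappa$. The tensor in (10) is traceless, so for a twist axis perpendicular to the molecules

$$t\approx-{\pi\sigma\delta^2r_0^3Q\over4A_0},$$

where $A_0$ is the cross-sectional area per molecule. Taking $r_0=10$ Å, $\delta=0.3$, $2\pi/Q=34$ Å and a spacing of 40 Å gives $|t|\approx0.01\,\sigma$. For $\sigma$ of a few tens of dyn/cm this is a few tenths of a dyn/cm.

The values $K_2=10^{-6}$ dyn and $q_0=2\pi/\mu{\rm m}$ used in Ref. [2] give $K_2q_0\approx0.06$ dyn/cm. The estimate is rough, but it indicates that the part of the pair torque which twists nothing can exceed the entire chiral strength of DNA.
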